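\documentclass[twoside,12pt]{amsart}
\usepackage[a4paper,scale=.795,centering]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\cadlag}{c\`adl\`ag}
\newcommand{\defin}[1]{{\bf #1}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\se}{\mathbb{E}}
\newcommand{\na}{\mathbb{N}}
\newcommand{\indi}[1]{\mathbf{1}_{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathfrak{e}}
\newcommand{\etainf}{\eta^{\rightarrow}}

\title[The Ray-Knight theorem for supercritical splitting trees]{Prolific individuals of supercritical splitting trees:\\ a short proof of the Ray-Knight theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

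\begin{document}

\begin{abstract}
Lambert and Uribe Bravo attached a genealogical tree to a supercritical splitting tree by means of the height processes of its truncated contours. They proved a Ray-Knight theorem for it: the number of prolific individuals and the population size, indexed by generation, form a two-type branching process. Their proof goes through a Poissonian description of the genealogy along its infinite lines of descent.

We give a short proof that needs no such description. Each truncated contour is a truncated subcritical excursion, reweighted by an explicit product. The product factorizes over the subtrees above a given generation, and so carries the branching property of subcritical L\'evy trees over to the supercritical tree. The theorem then follows by Poisson thinning. The argument also covers explosive branching mechanisms.
\end{abstract}

\maketitle

\section{Introduction}

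\subsection{Motivation}
Call an individual of a Galton-Watson tree prolific if it has infinitely many descendants. When the extinction probability $q$ lies in $(0,1)$, the numbers of prolific and non-prolific individuals in successive generations form a two-type branching process \cite[Ch.~I, \S12]{AN72}. Two facts suffice to find its law. Write $z$ for the size of generation $n$. First, the $z$ subtrees above that generation are independent copies of the whole tree, so each is infinite with probability $1-q$. Second, and consequently, the law of the first $n$ generations has density $q^{1-z}$ with respect to the same law conditioned on extinction. Neither fact requires one to follow an infinite line of descent.

The Ray-Knight theorem of Lambert and Uribe Bravo \cite[Theorem~4]{LUB18b} is a continuous version of this two-type decomposition. Their tree, however, is not built generation by generation. It is assembled from the contours of a chronological tree cut at larger and larger times, and a branching property at a fixed generation is not apparent. We show that both of the facts above nevertheless follow from one change of measure, and we deduce the theorem from them.

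\subsection{Preliminaries}
We fix notation and state the published results on which the proof rests. No result of \cite{LUB18b} is among them.

\subsubsection{Spectrally positive L\'evy processes}
Let
\[
\Psi(\lambda)=-\kappa+\alpha\lambda+\beta\lambda^2+\int_0^\infty\left[e^{-\lambda z}-1+\lambda z\indi{z\leq 1}\right]\pi(dz)
\]
be the Laplace exponent of a spectrally positive L\'evy process $X$ that is not a subordinator, and let $\p_x$ be the law of $X$ started at $x$. Killing is treated as a jump to $+\infty$. Throughout, $\Psi$ is \defin{supercritical}, which means that its largest root $b$ is positive, and it satisfies Grey's condition:
\begin{description}
\item[Hypothesis (G)] $\int^\infty d\lambda/\Psi(\lambda)<\infty$.
\end{description}
In particular, $X$ has infinite variation. The exponent $\Psi^\#=\Psi(b+\cdot)$ is subcritical, with laws $\p^\#_x$. Let $\nu$ and $N$ be the measures of excursions above the running minimum for $\Psi$ and $\Psi^\#$, the local time being the opposite of that minimum. Paths are stopped at the time $\zeta$ of their first return to zero. Then
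\begin{equation}\label{esscher}
\p_x(\,\cdot\,;\zeta<\infty)=e^{-bx}\,\p^\#_x
\qquad\text{and}\qquad
\nu=N+b\,\p^\rightarrow,
\end{equation}
where $\p^\rightarrow$ is a probability on paths that never return to zero; see \cite[Ch.~VII]{Ber96} and \cite[\S1.2]{LUB18a}.

For $\lambda>0$, let $u_t(\lambda)$ solve $\partial_tu_t=-\Psi(u_t)$ with $u_0=\lambda$. Note that $u_t(b)=b$. The continuous-state branching process $\mathrm{CB}(\Psi)$ started at $x$ has Laplace transform $e^{-xu_t(\lambda)}$ at time $t$, and $u_t$ is a Bernstein function. The limit $u_t(0)=u_t(0+)$ is continuous in $t\geq0$. It vanishes for $t>0$ if and only if $\int_{0+}d\lambda/|\Psi(\lambda)|=\infty$, in which case $\Psi$ is called \defin{conservative} \cite[Ch.~12]{Kyp14}.

\subsubsection{Splitting trees and their contours}
The \defin{truncation} $T_rf$ of a path $f$ is obtained by deleting the times at which $f>r$ and closing the gaps. Draw a path from $\nu$ and, as long as the latest path has failed to return to zero, draw a further independent one from $\p_r$. Apply $T_r$ to each of these paths and concatenate the results. The resulting measure on paths is denoted $\nu^r$.

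The measures $\nu^r$ are consistent under truncation \cite[Theorem~2]{LUB18a}. They are therefore the marginals of a measure $\eta$ on the set $\Omega$ of families $Y=(Y^r)_{r>0}$ such that $T_rY^{r'}=Y^r$ for $r\leq r'$. This is the law $\eta^\Psi$ of the \defin{splitting tree}, $Y^r$ being the contour of that tree up to chronological time $r$. We identify a finite excursion $X$ with the family $(T_rX)$ and call such families \defin{bounded}. By \eqref{esscher},
\[
\eta=N+b\,\etainf,
\]
where $\etainf$ is a probability on unbounded families. It corresponds to drawing the first path from $\p^\rightarrow$.

\subsubsection{The height process and the genealogical tree}
Let $f\geq0$ be a \cadlag\ path without negative jumps, with $f(0-)=0$, and write $\underline f_{[s,t]}$ for its infimum on $[s,t]$. A time $t$ is \defin{upward} if $f(t-)\leq\underline f_{[t,t']}$ for some $t'>t$. Upward times are dense for the paths considered here, since these are monotone on no interval.

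\begin{definition}
The \defin{height process} of $f$, when it exists, is the continuous function $H$ such that, at every upward time $t$,
\begin{equation}\label{height}
H_t=\lim_{k\to\infty}\frac1{\eps_k}\int_0^t\indi{f(s)\leq \underline f_{[s,t]}+\eps_k}\,ds.
\end{equation}
\end{definition}

Here $(\eps_k)$ is a deterministic sequence that decreases to zero fast enough. By diagonal extraction, one sequence serves any countable set of exponents. The pseudo-distance $H_s+H_t-2\underline H_{[s,t]}$ makes the time interval into a compact rooted real tree, which carries the image of Lebesgue measure.

We shall check in Section~\ref{contourSection} that, $\eta$-a.e., each $Y^r$ has a height process $H^r$, and that the trees $\Gamma^r$ coded by the $H^r$ increase with $r$. Their union $\Gamma=\Gamma(Y)$, with the increasing limit $\mu$ of their measures, is the \defin{genealogical tree} of \cite{LUB18b}. Its law under $\etainf$ is denoted $\gamma^{\mathrm{lc}}$. We write $\delta(\sigma)$ for the distance from $\sigma$ to the root, also called its generation.

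\subsubsection{Subcritical L\'evy trees}\label{subcritical}
The following results of Duquesne and Le Gall hold under $N$.
\begin{description}
\item[D1] $X$ has a height process $H$. For every $t\in(0,\zeta)$, consider the Stieltjes measure of $s\mapsto\underline X_{[s,t]}$ on $[0,t]$. The support of its image under $H$ has supremum $H_t$.
\item[D2] The occupation measure of $H$ has a \cadlag\ density $(\ell_a)_{a\geq0}$ with $\ell_0=0$ and no fixed discontinuities. For $a>0$ and $\lambda\geq0$,
\[
N\left(1-e^{-\lambda\ell_a}\right)=u_a(\lambda+b)-b.
\]
\item[D3] Fix $a>0$, delete the excursion intervals of $H$ above $a$ and close the gaps. What remains of $(X,H)$ is the \defin{lower part} $(\tilde X,\tilde H)$. On the $i$-th deleted interval, $X$ is a constant $x_i$ plus an excursion $e_i$ whose height process is $H-a$. Let $s_i$ be the position of the gap in the new time scale. Given the lower part, the $(s_i,e_i)$ are the atoms of a Poisson measure with intensity $\tilde L(ds)\,N(de)$. Here $\tilde L$, the local time of $H$ at $a$ read in the new time scale, is a diffuse measure of mass $\ell_a$ determined by $\tilde H$.
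\end{description}
For \defin{D1}, see \cite[\S1.2 and Theorem~1.4.3]{DLG02}. For \defin{D2}, see \cite[Proposition~1.3.3 and Theorem~1.4.1]{DLG02} and \cite[\S3.2 and Theorem~4.3]{DLG05}. For \defin{D3}, see \cite[Propositions~1.3.1 and~4.2.3]{DLG02} and \cite[Corollary~3.2]{DLG05}; there the atoms are indexed by $\tilde L([0,s_i])$, and $X$ is the total mass of the exploration process.

Since $\tilde L$ is diffuse, the $s_i$ are distinct continuity points of $\tilde X$. Hence $x_i=\tilde X_{s_i}$, and $\sup\{X_t:H_t\leq a\}=\sup\tilde X$ is a function of the lower part.

\subsection{Statement of the results}
An \defin{infinite line of descent} is an isometric copy of $[0,\infty)$ in $\Gamma$ along which $\delta$ increases. Let $Z^1_a$ be the number of points of generation $a$ that lie on such a line. Set
\[
M_a=\sup\{Y^r_t: r>0,\ H^r_t\leq a\}
\qquad\text{and}\qquad
\ex=\sup\{a:M_a<\infty\}.
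\]
At the \defin{explosion time} $\ex$, our processes are sent to a cemetery state, at which all test functions vanish.

\begin{theorem}\label{main}
Let $Y$ have law $\etainf$, so that $\Gamma$ has law $\gamma^{\mathrm{lc}}$.
\begin{enumerate}
\item The measure $\mu\circ\delta^{-1}$ has a \cadlag\ density $Z^2$ on $[0,\ex)$, and $Z=(Z^1,Z^2)$ is a two-type branching process on $\na\times[0,\infty)$ issued from $(1,0)$. For $s\in[0,1]$ and $\lambda\geq0$, its semigroup satisfies
\begin{equation}\label{semigroup}
\se_{(n,z)}\left(s^{Z^1_t}e^{-\lambda Z^2_t}\right)
=e^{-z[u_t(\lambda+b)-b]}\left[\frac{u_t(\lambda+b)-u_t(\lambda+b(1-s))}{b}\right]^n.
\end{equation}
It is characterized by the derivative of this quantity at $t=0$, which is
\begin{equation}\label{generator}
e^{-\lambda z}s^n\,z\,\Psi^\#(\lambda)+e^{-\lambda z}s^{n-1}\,\frac nb\left[\Psi(\lambda+b(1-s))-\Psi(\lambda+b)\right].
\end{equation}
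\item $Z^1$ is itself a non-decreasing continuous-time branching process. It jumps from $j$ to $j+k$, for $k\geq1$, at rate $jq_k$, where
\[
q_k=\beta b\,\indi{k=1}+\int_0^\infty\frac{b^kz^{k+1}}{(k+1)!}\,e^{-bz}\,\pi(dz),
\]
and from $j$ to the cemetery at rate $j\kappa/b$.
\item We have $\ex=\infty$ almost surely if and only if $\Psi$ is conservative. In that case $\kappa=0$ and $\Gamma$ is locally compact.
\end{enumerate}
\end{theorem}

This contains Theorem~4 of \cite{LUB18b}, whose proof is written for $\kappa=0$ and which does not discuss explosion. Some convention about explosion is needed: if $\kappa=0$ and $\Psi$ is not conservative, the rates $q_k$ drive $Z^1$ to infinity in finite time. Note also that a branch point counts once in $Z^1$, so the jump rates refer to its right-continuous modification.

The one-type theorem, Corollary~5 of \cite{LUB18b}, comes out of the same argument.

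\begin{corollary}\label{oneType}
Let $x>0$, and glue at their roots the genealogical trees of the atoms of a Poisson measure with intensity $x\eta$. Up to explosion, the measure $\mu\circ\delta^{-1}$ of the resulting tree has a \cadlag\ density, which is a $\mathrm{CB}(\Psi)$ process started at $x$.
\end{corollary}

The proof in \cite{LUB18b} computes the excursion measure of a conditioned L\'evy process above its future minimum, and derives from it two Poissonian grafting constructions of the genealogy. It then applies the spinal decomposition of branching processes with immigration, and compares generators with \cite{BFM08}. None of these steps is needed here. In exchange, we do not recover the grafting constructions of the genealogy, which have their own interest.

Several of our ingredients are known. A density like the one in Proposition~\ref{branching}(2) is used by Delmas \cite{Del08} and by Abraham and Delmas \cite{AD12} to \emph{define} supercritical L\'evy trees. The semigroup \eqref{semigroup}, and its derivation from a branching property by Poisson thinning, are due to Bertoin, Fontbona and Mart\'inez \cite{BFM08}. Related decompositions appear in \cite{DW07,BKM11,FFK19}, and in \cite{FH25}, which allows killing and explosion. These works start from a branching process, or from a tree whose branching property is built in, and do not treat the tree coded by the $H^r$. For an approach to the one-type (sub)critical theorem by stochastic integrals, see \cite{LLZ25}. What we add is the weight of Lemma~\ref{weight} and its factorization over subtrees, which give the branching property of $\Gamma$ directly.

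\subsection{Organization}
Section~\ref{contourSection} introduces the change of measure and uses it to construct $\Gamma$. Section~\ref{branchingSection} establishes the branching property and identifies the subtrees that contain an infinite line of descent. Theorem~\ref{main} and Corollary~\ref{oneType} are proved in Section~\ref{rkSection}.

\section{The truncated contours and their height processes}\label{contourSection}
We first show that $\nu^r$ is the truncation of a reweighted subcritical excursion. Almost sure properties of $N$ then pass to $\eta$.

\subsection{A change of measure}
For a finite excursion $X$ and $r>0$, let
\[
W_r(X)=\prod_\tau e^{b(X_\tau-r)}.
\]
The product has one factor for each excursion of $X$ above $r$ that exceeds $r+1$, and $\tau$ is the time at which that excursion first passes $r+1$. There are finitely many factors.

\begin{lemma}\label{weight}
Suppose that $\kappa=0$. For every measurable $F\geq0$,
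\[
\nu^r(F)=N\big(W_r\,F(T_rX)\big),\qquad\text{and}\qquad N(W_r-1)=b.
\]
\end{lemma}

\begin{proof}
Call a path stopped at $\theta=\zeta\wedge\inf\{t:X_t>r+1\}$ a \emph{leg}. After passing $r+1$, a path either comes back to $r$ or stays above $r$ forever. In the second case, the definition of $\nu^r$ starts a new path at $r$. In both cases, $T_r$ erases everything until the path is at $r$ again. By the strong Markov property, $\nu^r$ is therefore obtained by truncating and concatenating a leg drawn from $\nu$ and independent legs drawn from $\p_r$, up to and including the first leg that ends at zero. The image of $N$ under $T_r$ has the same description, with $N$ and $\p^\#_r$ in place of $\nu$ and $\p_r$.

Since $\kappa=0$, we have $X_\theta<\infty$. By \eqref{esscher} and the Markov property at $\theta$, the law of a leg under $\nu$ has density $e^{bX_\theta}$ with respect to its law under $N$. Likewise, its law under $\p_r$ has density $e^{b(X_\theta-r)}$ with respect to its law under $\p^\#_r$. The last leg ends at zero, so the product of these densities is $W_r$. This proves the first identity.

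Finally, $W_r=1$ unless $X$ reaches $r$. The first identity gives $N(W_r;\sup X\geq r)=N(\sup X\geq r)+b$, and these quantities are finite.
\end{proof}

\begin{remark}
If $\kappa>0$, replace the killing by jumps of integer size $n>r\vee1$; that is, replace $\Psi(\lambda)$ by $\Psi(\lambda)+\kappa e^{-n\lambda}$. For large $n$ the new exponent is supercritical and satisfies \defin{(G)}. It has the same measure $\nu^r$, because either event sends the path above $r$ and is followed by a restart at $r$. Thus \emph{a statement that involves $\Psi$ only through one measure $\nu^r$ may be proved assuming $\kappa=0$.}
\end{remark}

\subsection{The genealogical tree}\label{treeSubsection}
We need two pathwise properties of height processes. The second is a form of \cite[Proposition~8]{LUB18b}, whose change of variables we borrow; compare also \cite[Lemma~5.1]{BDW18}.

\begin{lemma}\label{additivity}
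Let $f$ have height process $H$, and suppose that $f\geq f(g-)$ on an interval $[g,d]$ with $g<d$. Then $H_{g+\cdot}-H_g$ is the height process of $f(g+\cdot)$ on $[0,d-g]$. In particular, $H\geq H_g$ on $[g,d]$.
\end{lemma}

\begin{proof}
The time $g$ is upward, and $\underline f_{[s,t]}=\underline f_{[s,g]}$ for $s<g<t\leq d$. Split the integral in \eqref{height} at $g$.
\end{proof}

\begin{lemma}\label{timeChange}
The following holds $N$-a.e.\ for all $r>0$. Let $C$ be the right-continuous inverse of $\int_0^\cdot\indi{X_s\leq r}\,ds$, so that $T_rX=X\circ C$. On each interval $[g,d]$ jumped over by $C$, we have $X_d=r$ and $H\geq H_g=H_d$. Moreover, $H\circ C$ is the height process of $T_rX$.
\end{lemma}

\begin{proof}
As $X$ has no negative jumps, $X_{g-}\leq r=X_d=\underline X_{[g,d]}$. Lemma~\ref{additivity} gives $H\geq H_g$ on $[g,d]$. The map $s\mapsto\underline X_{[s,d]}$ is constant on $[g,d]$. So each $s$ in the support of its Stieltjes measure satisfies $s\leq g$ and $X_{s-}\leq\underline X_{[s,d]}$, whence $H_s\leq H_g$ by Lemma~\ref{additivity} again. Now \defin{D1} gives $H_d\leq H_g$. In particular, $H\circ C$ is continuous.

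Let $t>0$ be upward for $f=X\circ C$, and put $g=C_{t-}$. Then $X_{g-}=f(t-)$, the time $g$ is upward for $X$, and $H_g=H_{C_t}$. We have $f(t-)<r$, for otherwise $f$ would be constant on an interval, whereas $X$ spends zero time at every level (its increments have diffuse laws). When $\eps_k<r-f(t-)$, the integrand that defines $H_g$ in \eqref{height} vanishes on $\{X>r\}$. Also, $\underline X_{[C_s,g]}=\underline f_{[s,t]}$ for $s<t$. Changing variables by $C$ turns that integral into the one for $f$ at time $t$.
\end{proof}

By Lemma~\ref{weight} and the remark after it, for $\eta$-a.e.\ $Y$ and each integer $n$, we have $Y^n=T_nX$ for some path $X$ that satisfies Lemma~\ref{timeChange}. So each $Y^r$ has a height process $H^r$. For $r\leq n$, one obtains $H^r$ from $H^n$ by deleting intervals on which $H^n$ has equal end values and does not go below them. This leaves unchanged the minimum between two retained times. Hence $\Gamma^r$ embeds isometrically in $\Gamma^n$ with the same root, and $\Gamma$ and $\mu$ are well defined.

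Now fix $a>0$. If an interval deleted by $T_r$ contains a time at which $H\leq a$, then its right end is a retained time at which $H\leq a$ and $X=r$. Therefore
\begin{equation}\label{readM}
\sup\{(T_rX)_t: H_{C_t}\leq a\}=r\wedge\sup\{X_t:H_t\leq a\}.
\end{equation}
When this quantity is less than $r$, only times with $H>a$ are deleted. In that case $T_rX$ has the same lower part as $X$, and its excursions above generation $a$ are the paths $x_i+T_{r-x_i}e_i$.

Consequently, for $\eta$-a.e.\ $Y$ with $M_a<\infty$, the lower part of $Y^r$ is the same for all $r>M_a$. We call it the lower part of $Y$. It determines $M_a$, and it determines $\ell_a$ as the left limit at $a$ of the occupation density of $\tilde H$. The excursions of $Y^r$ above generation $a$ are of the form $x_i+Y_i^{r-x_i}$, with $x_i\leq M_a$ and $Y_i\in\Omega$ not depending on $r$. We call the $Y_i$ the \defin{subtrees above generation $a$}, since the $\Gamma(Y_i)$ are the closures of the components of $\{\delta>a\}$. The ball $\{\delta\leq a\}$ lies in the compact tree $\Gamma^r$.

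\section{The branching property of supercritical splitting trees}\label{branchingSection}
This section contains the continuous analogues of the two facts about Galton-Watson trees from which we started.

\subsection{Cutting the tree at a generation}

\begin{proposition}\label{branching}
Let $a>0$.
\begin{enumerate}
\item Under $\eta$, on $\{M_a<\infty\}$ and given the lower part, the subtrees $Y_i$ above generation $a$ are the atoms of a Poisson measure with intensity $\ell_a\,\eta$.
\item For every measurable function $G\geq0$ of the lower part,
\[
\eta(G;M_a<\infty)=N\left(G\,e^{b\ell_a}\right).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $m,k>0$ and set $r=m+k$. Let $G\geq0$ be a function of the lower part that vanishes on $\{M_a\geq m\}$. Let $h:\Omega\to[0,1]$ depend only on $Y^k$ and satisfy $\eta(1-h)<\infty$. By the monotone class theorem, (1) follows once we show that
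\begin{equation}\label{laplace}
\eta\Big(G\prod_ih(Y_i)\Big)=\eta\Big(G\,e^{-\ell_a\eta(1-h)}\Big).
\end{equation}
By \eqref{readM}, and because $r-x_i>k$ on $\{M_a<m\}$, both sides are determined by $\nu^r$. We may therefore assume that $\kappa=0$ while proving \eqref{laplace}.

Under $N$, on $\{M_a<m\}$, each excursion of $X$ above $r$ lies inside one of the paths $x_i+e_i$. So the weight factorizes:
\[
W_r(X)=\prod_iW_{r-x_i}(e_i).
\]
By Lemma~\ref{weight}, \defin{D3} and the exponential formula for Poisson measures, the left-hand side of \eqref{laplace} equals
\[
N\Big(G\prod_ih(e_i)\,W_{r-x_i}(e_i)\Big)
=N\Big(G\exp\int\tilde L(ds)\,N\big(h\,W_{r-\tilde X_s}-1\big)\Big).
\]
For $x<m$ we have $r-x>k$, and Lemma~\ref{weight} gives
\[
N(h\,W_{r-x}-1)=N(W_{r-x}-1)-N\big((1-h)W_{r-x}\big)=b-\eta(1-h).
\]
Both integrals are finite, which justifies the exponential formula, and the result does not depend on $x$. Hence the left-hand side of \eqref{laplace} is $N(G\,e^{\ell_a[b-\eta(1-h)]})$. The same computation, with $(Ge^{-\ell_a\eta(1-h)},1)$ in place of $(G,h)$, gives the same value for the right-hand side. This proves (1), for every $\kappa$.

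Only finitely many $Y_i$ exceed level $1$. So $Y$ is bounded if and only if $M_a<\infty$ and every $Y_i$ is bounded. The unbounded families have $\eta$-measure $b$, and (1) yields
\[
N(G)=\eta\big(G\,e^{-b\ell_a};M_a<\infty\big)
\]
for every function $G\geq0$ of the lower part. Replace $G$ by $Ge^{b\ell_a}$ to obtain (2).
\end{proof}

On $\{M_a<\infty\}$, let $K_a$ be the number of unbounded $Y_i$. On that event, $N$ and $b\,\etainf$ are the restrictions of $\eta$ to $\{K_a=0\}$ and to $\{K_a\geq1\}$. Since $\eta=N+b\,\etainf$, Poisson thinning gives the following two facts.
\begin{description}
\item[P1] Under $\eta$, given the lower part, $K_a$ is Poisson with mean $b\ell_a$.
\item[P2] Under $N$ and under $\etainf$, given the lower part and $K_a$, the $Y_i$ consist of $K_a$ independent samples of $\etainf$ and an independent Poisson collection with intensity $\ell_aN$.
\end{description}

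\subsection{Infinite lines of descent}
A bounded family codes a compact tree. For unbounded families we have the following lemma. In the conservative case it could be replaced by K\"onig's lemma, but the proof below also applies when the tree is not locally compact.

\begin{lemma}\label{ray}
Under $\etainf$, the tree $\Gamma$ almost surely contains an infinite line of descent.
\end{lemma}

\begin{proof}
Under $\etainf$, the path $Y^r$ is the truncation of a path $X^\rightarrow$ with law $\p^\rightarrow$, followed by an independent truncated process that starts at $r$ and restarts there whenever it escapes. The latter spends no time at its running minimum. By It\^o's theorem, its excursions above that minimum are Poisson with intensity $dx\,\nu^{r-x}$, where $x\in(0,r)$ is their base level. Indeed, each is an excursion drawn from $\nu$, completed if necessary by restarts from $r$ until the path is back at $x$.

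We can therefore realize $\etainf$ as follows. Let $(x,Y_x)$ be the atoms of a Poisson measure on $(0,\infty)\times\Omega$ with intensity $dx\otimes\eta$, independent of $X^\rightarrow$. Let $Y^r$ be $T_rX^\rightarrow$ followed by the paths $x+Y_x^{r-x}$, $x<r$, in decreasing order of $x$. This family is consistent under truncation and has the required marginals. By Lemma~\ref{additivity}, each $\Gamma(Y_x)$ sits in $\Gamma(Y)$ as a subtree above some point.

By Proposition~\ref{branching}, the event $B=\{M_1<\infty,K_1\geq1\}$ has $\eta$-measure $N(e^{b\ell_1}-1)\in(0,b]$. So there is a lowest atom $Y_x$ in $B$, and its law is $\eta(\,\cdot\mid B)$. Choose uniformly one of its unbounded subtrees above generation $1$. By \defin{P2}, the chosen subtree has law $\etainf$.

We have found in $\Gamma$ a subtree distributed as $\Gamma$ whose root has generation at least $1$. Repeat the construction inside that subtree, and so on. Each root obtained descends from the previous one, and their generations tend to infinity. The geodesics that join them form an infinite line of descent.
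\end{proof}

\begin{remark}
In this realization of $\etainf$, the bounded atoms concatenate into a truncated $\Psi^\#$-process. Together with $X^\rightarrow$, they form the one-ended tree whose law is called $\Upsilon$ in \cite{LUB18b}. The unbounded atoms are independent samples of $\etainf$, grafted at rate $b$. This is the recursion that defines $\Upsilon_{\mathrm{tree}}$ there, so one also recovers the chronological decomposition $\eta^\Psi=\eta^{\Psi^\#}+b\Upsilon_{\mathrm{tree}}$ of \cite[Theorem~2]{LUB18b}.
\end{remark}

\section{The Ray-Knight theorem for the prolific individuals}\label{rkSection}
We compute the law of $(K_a,\ell_a)$, identify this pair with $Z_a$, and obtain the Markov property from \defin{P2}.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{One generation.} Let $\Lambda$ be the L\'evy measure of the Bernstein function $u_a$. Then $u_a(b+\cdot)-b$ has L\'evy measure $e^{-bz}\Lambda(dz)$. Compare with \defin{D2} and use uniqueness in the L\'evy-Khintchine formula: $u_a$ has no drift, and $N(\ell_a\in dz)=e^{-bz}\Lambda(dz)$ on $(0,\infty)$. By Proposition~\ref{branching}(2), the image of $\eta(\,\cdot\,;M_a<\infty)$ under $\ell_a$ is $\Lambda$ on $(0,\infty)$. Hence, by \defin{P1},
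\begin{equation}\label{marginal}
\begin{split}
\etainf\left(s^{K_a}e^{-\lambda\ell_a};M_a<\infty\right)
&=\frac1b\int_0^\infty e^{-\lambda z}\left[e^{-b(1-s)z}-e^{-bz}\right]\Lambda(dz)\\
&=\frac{u_a(\lambda+b)-u_a(\lambda+b(1-s))}{b}.
\end{split}
\end{equation}
In particular, $\etainf(M_a<\infty)=1-u_a(0)/b$. This is continuous in $a$ and tends to $1$ as $a\to0$. So $\ex>0$ almost surely, and the events $\{M_a<\infty\}$ and $\{a<\ex\}$ agree almost surely. Moreover, $\ex=\infty$ almost surely exactly when $\Psi$ is conservative. In that case every ball of $\Gamma$ lies in some compact $\Gamma^r$, which proves (3).

\emph{Identification of $Z$.} Apply Proposition~\ref{branching}(2) at all rational levels. By absolute continuity and \defin{D2}, the measure $\mu\circ\delta^{-1}$ has a \cadlag\ density $Z^2$ on $[0,\ex)$ with $Z^2_0=0$. For each $a$, we have $Z^2_a=\ell_a$ almost surely on $\{a<\ex\}$.

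The process $Z^1$ is non-decreasing, and $Z^1_0=1$ by Lemma~\ref{ray}. By \defin{P2} and the same lemma, the subtrees above generation $a$ that contain an infinite line of descent are almost surely the $K_a$ unbounded ones. Each point counted by $Z^1_a$ is the root of at least one of them, and each of them contributes to $Z^1$ at every later generation. Thus, almost surely,
\[
K_{a'}\leq Z^1_a\leq K_a\qquad\text{for }0<a'<a,
\]
where $K$ and $Z^1$ are given the value $\infty$ from $\ex$ on. For $s\in(0,1)$, formula \eqref{marginal} shows that $\etainf(s^{K_a})$ is continuous in $a$. Letting $a'\uparrow a$ gives $Z^1_a=K_a$ almost surely.

\emph{The Markov and branching properties.} A \emph{forest of type $(n,z)$} consists of $n$ independent samples of $\etainf$ and an independent Poisson collection with intensity $zN$. For such a forest, set $Z_0=(n,z)$. For $t>0$, let $Z_t$ be the sum of the contributions of its trees, or the cemetery if one of them has exploded. Only finitely many trees reach any given positive generation. Denote the law of this process by $\p_{(n,z)}$; the process in the theorem has law $\p_{(1,0)}$.

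Types add when independent forests are united, which is the branching property. Formula \eqref{semigroup} follows from \eqref{marginal} for the $n$ unbounded trees, and from \defin{D2} and the exponential formula for the others.

Cut the forest at generation $a>0$ and apply \defin{P2} to each tree that reaches it. Given $Z_a=(n',z')$, the subtrees above $a$ form a forest of type $(n',z')$. The process of this new forest is $Z_{a+\cdot}$, because prolific points and occupation densities above $a$ add up over the subtrees, and explosion occurs when the first subtree explodes. Therefore, for every type $y$ and all measurable $f,F\geq0$,
\[
\se_y\big(f(Z_a)\,F(Z_{a+\cdot})\big)=\se_y\big(f(Z_a)\,\se_{Z_a}(F)\big).
\]
Apply this identity repeatedly, each time at the earliest of the remaining times. It expresses the finite-dimensional distributions of $\p_y$ as products of the kernels \eqref{semigroup}. So $Z$ is Markovian with that semigroup.

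\emph{The generator and the jump rates.} Differentiating \eqref{semigroup} at $t=0$ gives \eqref{generator}. Conversely, the transform of any two-type branching process has the form $V_t^ne^{-zU_t}$, where $(V_t,U_t)$ is a flow issued from $(s,\lambda)$. Formula \eqref{generator} prescribes the vector field of this flow. The field is smooth for $s<1$, so it determines the semigroup. This proves (1).

For $\lambda=0$, the right-hand side of \eqref{semigroup} is $F_t(s)^n$, where $F_t(s)=1-u_t(b(1-s))/b$. It does not depend on $z$, so $Z^1$ is a branching process on its own. We have $F_0(s)=s$ and $\partial_tF_t=\varphi(F_t)$, with $\varphi(s)=\Psi(b(1-s))/b$. For $j\geq2$,
\[
(-1)^j\Psi^{(j)}(b)=2\beta\,\indi{j=2}+\int_0^\infty z^je^{-bz}\,\pi(dz).
\]
Expanding $\Psi$ at $b$, and then using $\varphi(1)=-\kappa/b$, we get
\[
\varphi(s)=-\Psi'(b)\,s+\sum_{k\geq1}q_ks^{k+1}=\sum_{k\geq1}q_k\big(s^{k+1}-s\big)-\frac\kappa b\,s.
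\]
Thus $F$ solves the backward equation of the branching process with the rates in (2); see \cite[Ch.~III]{AN72}. For $s<1$ the solution is unique, and (2) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{oneType}]
The atoms form a forest of type $(n,x)$, where $n$ is Poisson with mean $bx$. The bounded trees contribute a \cadlag\ density that starts at $x$ \cite[Theorem~1.4.1]{DLG02}. Each of the finitely many others contributes a \cadlag\ density that starts at $0$. Let $Z^2$ be the sum. Averaging \eqref{semigroup} over $n$, with $s=1$, gives
\[
\se\big(e^{-\lambda Z^2_t}\big)=e^{-xu_t(\lambda)}.
\]
By Proposition~\ref{branching}(1), given $Z^2_a$, the subtrees above generation $a$ are Poisson with intensity $Z^2_a\,\eta$. The Markov property follows by the same induction as above, so $Z^2$ is a $\mathrm{CB}(\Psi)$ process.
\end{proof}

\end{document}
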